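\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Nodal Rational Curves on K3 Surfaces via Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Every complex projective K3 surface contains a rational curve \cite{MM}.
On a general K3 surface one can ask for much more: an irreducible rational
curve in each multiple of the polarization, with the mildest possible
singularities. Such curves are provided by the existence theorem of X.~Chen
\cite[Theorem 1.2]{C1}.

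\begin{thm}[Chen]\label{T:MAIN}
Let $n\ge 3$ and $d\ge 1$. A general primitive K3 surface $S\subset\PP^n$
carries an irreducible rational curve in $|\CO_S(d)|$ whose only
singularities are nodes.
\end{thm}

The purpose of this paper is to give a short proof of this theorem. The
second half of \cite{C1} concerns a different question, whether
\emph{all} rational curves in $|\CO_S(1)|$ are nodal. For that question we
refer to \cite{C2}.

The proof in \cite{C1} degenerates $S$ to a union of two rational scrolls.
It needs the smoothing theory of this union, the theorem of Caporaso and
Harris on deformations of higher tacnodes, and a study of curves through the
double points of the total space. The extension to lattice-polarized
surfaces in \cite{CGL} also passes through unions of rational surfaces.

Two arguments stay among smooth K3 surfaces, and each gives part of the
theorem. Bogomolov, Hassett and Tschinkel \cite[\S 3]{BHT} deform a union of
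two smooth rational curves. This works for all $d$, but the two curves are
not shown to meet transversely, and the resulting curve is not shown to be
nodal. Chen \cite{C2} obtains nodality for $d=1$ by specializing to an
elliptic K3 surface and carrying out a sequence of blowups and stable
reductions.

We also use an elliptic K3 surface, the same one for all $n$ and $d$. We
immerse a tree of rational curves in it, covering the section and two nodal
fibers many times, and deform the map together with the surface. To first
order, the distance between two overlapping sheets is a rational $1$-form on
$\PP^1$ whose residues can be read off from the tree. For the sheets we
compare, this form has three simple poles. It therefore has one simple zero,
and there the sheets cross transversely. Together with the crossings visible
from the start, these use up the arithmetic genus, so there is no room for
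any other singularity. Beyond the basic theory of K3 surfaces, the only tool
we quote is the usual dimension estimate for deformations of maps.

Several ingredients are borrowed. The elliptic surface and the chains
covering its nodal fibers come from Bryan and Leung \cite{BL}, and immersed
trees made from such chains are used for $d=1$ by Kemeny
\cite[Proposition 1.4.4]{K1}. Lemma \ref{L:DEF} is well known \cite{BHT,K1}.
Two ideas are present for $d=1$ in \cite{C2}: to study a multiple fiber
through a general Kodaira--Spencer class, and to finish by exhausting the
$\delta$-invariant. What we add is the tree for $d>1$ and the residue
computation which locates the nodes.

\medskip\noindent{\bf Conventions.}
\begin{enumerate}
\item The ground field is $\mathbb{C}$. Neighborhoods are analytic, and
$\Delta$ is a disk with coordinate $t$, shrunk as needed.
\item $\CK_n$ is the moduli space of K3 surfaces $S$ with a primitive ample
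line bundle $L$ such that $L^2=2n-2$. It is an irreducible variety
\cite[Chapters 5 and 6]{H}. For $n\ge3$ its general member is embedded in
$\PP^n$ by $L$. Theorem \ref{T:MAIN} refers to a dense Zariski open subset of
$\CK_n$, which may depend on $d$.
\item A \emph{tree} is a connected projective nodal curve of arithmetic
genus $0$. A map from a tree $T$ to a surface is an \emph{immersion} if it
embeds a neighborhood of each point of $T$, including the nodes. Different
components may have the same image.
\end{enumerate}

\section{Preliminaries}

We need two lemmas on immersed trees. The first says that they deform with
the surface. The second describes the deformation to first order.

\subsection{Deformation of an immersed tree}

Let $S$ be a K3 surface with a nonzero holomorphic $2$-form $\sigma$.
Contraction $\kappa\mapsto\iota_\kappa\sigma$ is an isomorphism
$H^1(T_S)\to H^{1,1}(S)$. For a divisor $D$ put
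\[
\lambda_\kappa(D)=-\frac{1}{2\pi\sqrt{-1}}\int_D\iota_\kappa\sigma .
\]
This is a linear function of the class of $D$. We recall from
\cite[Chapter 6]{H} that the Kuranishi space $\Def(S)$ is smooth of dimension
$20$, with tangent space $H^1(T_S)$. For an ample line bundle $L$, the locus
$\Def(S,L)$ where $c_1(L)$ stays of type $(1,1)$ is a smooth hypersurface
with tangent space $\{\kappa:\lambda_\kappa(L)=0\}$. The bundle $L$ extends
over this locus. If $(S,L)\in\CK_n$, then $\Def(S,L)$ maps onto a
neighborhood of $(S,L)$ in $\CK_n$.

Let $f:T\to S$ be an immersion of a tree. It identifies $T$ locally with a
divisor in $S$, so it has a normal line bundle $N_f$. The deformations of
$f$, with both source and target allowed to vary, form a germ $M$ over
$\Def(S)$. By the general deformation theory of maps, the central fiber of
$M\to\Def(S)$ has tangent space $H^0(N_f)$, and
\begin{equation}\label{E:DIM}
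\dim M\ge \chi(N_f)+\dim\Def(S).
\end{equation}
See \cite[\S\S 4 and 6]{BHT} or \cite[\S 1.2]{K1}, and \cite[\S 2.2]{K2} for
the analytic setting.

\begin{lem}\label{L:DEF}
Let $f:T\to S$ be an immersion of a tree with $f_*T\in|dL|$, where $L$ is
ample. Then $f$ extends to a family of immersions of trees over a
neighborhood of the origin in $\Def(S,L)$.
\end{lem}

\begin{proof}
Adjunction gives $N_f\cong\omega_T$, so $h^0(N_f)=0$ and $h^1(N_f)=1$. Hence
$M\to\Def(S)$ is a closed embedding of germs, and $\dim M\ge19$ by
\eqref{E:DIM}. At each point of $M$ the class $d\,c_1(L)$ is represented by
a curve. So $M_{\mathrm{red}}$ lies in the smooth $19$-dimensional germ
$\Def(S,L)$, and must equal it. Finally, being an immersion is an open
condition.
\end{proof}

\subsection{Residues of a first order deformation}\label{S:RES}

Let $X\to\Delta$ be a family of K3 surfaces with central fiber $S$ and
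Kodaira--Spencer class $\kappa$, and write $\lambda=\lambda_\kappa$. Let
$\CT\to\Delta$ be a flat family of trees with central fiber $T$. Let
$f:\CT\to X$ be a map over $\Delta$ whose fibers $f_t:T_t\to X_t$ are
immersions.

Let $A$ be a component of $T$ and $p\in A$. If $p$ is a node of $T$, it cuts
$T$ into two subtrees. We let $T'$ be the one containing $A$ and set
\[
r_A(p)=\lambda(f_*T').
\]
If $p$ is a smooth point of $T$, we set $r_A(p)=0$.

A \emph{crossing} of $f_t$ is a pair of distinct smooth points of $T_t$ with
the same image, at which the two branches are transverse. A pair $\{a,b\}$ of
distinct smooth points of $T$ \emph{deforms to a crossing} if, for all small
$t\ne0$, the map $f_t$ has a crossing $\{a_t,b_t\}$ with $a_t\to a$ and
$b_t\to b$ as $t\to0$. Every crossing of $f_0$ deforms to a crossing, by the
implicit function theorem.

\begin{lem}\label{L:RES}
In this situation the following statements hold.
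\begin{enumerate}
\item A node $p\in A$ with $r_A(p)\neq0$ is smoothed in $T_t$ for small
$t\ne0$.
\item Let $A$ and $A'$ be distinct components of $T$, both identified with
$\PP^1$ in such a way that $f|_A=f|_{A'}$. There is a unique rational
$1$-form $\varphi$ on $\PP^1$ with at most simple poles and with
\[
\Res_p\varphi=r_A(p)-r_{A'}(p)\quad\text{for all }p\in\PP^1 .
\]
If $q$ is a simple zero of $\varphi$ whose copies on $A$ and $A'$ are smooth
points of $T$, then this pair of points deforms to a crossing.
\end{enumerate}
\end{lem}

\begin{proof}
By a partition of unity, choose a $C^\infty$ section $v$ of $T_X|_S$ with
$v(t)=1$. Near a smooth point of $T$, choose a holomorphic vector field on
$\CT$ lifting $\partial_t$, and let $u$ be its image under $df$. Then $v-u$
is tangent to $S$, and we define a $(1,0)$-form $\eta$ on $T$ by
\[
\eta(\xi)=\sigma(v-u,\,df(\xi)).
\]
Two choices of $u$ differ by a vector tangent to the curve. So $\eta$ is a
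well-defined $C^\infty$ form on the smooth locus of $T$.

In local coordinates $(z,w,t)$ on $X$ we have
$v-u=(v-\partial_t)-(u-\partial_t)$, and the second term is holomorphic.
Therefore
\begin{equation}\label{E:DBAR}
d\eta=\bar\partial\eta=f^*\theta,\qquad\text{where }
\theta=\bar\partial(\iota_{v-\partial_t}\sigma).
\end{equation}
Since $\bar\partial v$ is the Dolbeault representative of $\kappa$, the form
$\theta$ is globally defined on $S$ and represents $\iota_\kappa\sigma$.

Near a node $p$, the map $f$ embeds $\CT$ as a hypersurface $G(z,w,t)=0$. We
choose the coordinates so that $G(z,w,0)=zw$, and write
$\sigma=h\,dw\wedge dz$. As $u(G)=0$, we have $(v-u)(zw)=v(G)$ along $T$.
Hence
\begin{equation}\label{E:NODE}
\eta=h\,v(G)\frac{dz}{z}\ \text{ on }\{w=0\},\qquad
\eta=-h\,v(G)\frac{dw}{w}\ \text{ on }\{z=0\}.
\end{equation}
The function $v(G)$ is $C^\infty$, and its value at the origin is
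$\partial_tG(0)$. Define the residue of $\eta$ on a branch as the limit of
$(2\pi\sqrt{-1})^{-1}\oint\eta$ over shrinking circles. By \eqref{E:NODE},
the two residues at $p$ are the opposite numbers $\pm h(0)\,\partial_tG(0)$.

Now let $p\in A$ be a node, and let $T'\supset A$ be the subtree it cuts off.
Remove small disks around the nodes from the components of $T'$, apply
Stokes' theorem to \eqref{E:DBAR}, and let the disks shrink. The residues at
each node inside $T'$ cancel, which leaves
\begin{equation}\label{E:STOKES}
\Res_p(\eta|_A)=-\frac{1}{2\pi\sqrt{-1}}\int_{T'}f^*\theta=r_A(p).
\end{equation}
If this number is nonzero, then $\partial_tG(0)\neq0$. In that case $(z,w)$
are coordinates on $\CT$ at $p$, and $t$ is a unit times $zw$. This proves
(1).

For (2), put $\varphi=\eta|_A-\eta|_{A'}$. Consider a point of $\PP^1$ whose
copies on $A$ and $A'$ are smooth points of $T$. In suitable coordinates, the
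two sheets of $f(\CT)$ there are graphs $w=t\,g(z,t)$ and $w=t\,g'(z,t)$ with
$g$ and $g'$ holomorphic. On the first we may take
$u=\partial_t+g(z,0)\partial_w$ along $T$, and similarly on the second. Thus
\begin{equation}\label{E:DIFF}
\varphi=h(z,0)\,\bigl(g'(z,0)-g(z,0)\bigr)\,dz ,
\end{equation}
which is holomorphic. At the finitely many remaining points, \eqref{E:NODE}
shows that $\varphi$ has at most a simple pole, and \eqref{E:STOKES} gives
its residue. The residues determine $\varphi$, because $\PP^1$ has no nonzero
holomorphic $1$-form.

If $q$ is as in the statement, then $g'-g$ has a simple zero at $q$ for
$t=0$, by \eqref{E:DIFF}. So for small $t$ it has a simple zero $q_t$, with
$q_t\to q$. For $t\neq0$ the two graphs meet transversely over $q_t$.
\end{proof}

\section{Existence of Nodal Rational Curves}

Fix $n\ge3$ and $d\ge1$, and put $m=d(n-1)$. For $(S,L)\in\CK_n$, a curve in
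$|dL|$ has arithmetic genus
\[
d^2(n-1)+1=dm+1 .
\]
This is the number of nodes we have to find.

\subsection{Specialization to an elliptic K3 surface}

Let $S\to\PP^1$ be the elliptic K3 surface with Weierstrass equation
\[
y^2=x^3-3x+2s^{12}.
\]
Its discriminant is a constant multiple of $s^{24}-1$. So it has $24$
irreducible fibers with one node each, and all other fibers are smooth. Let
$C$ be the zero section, $F$ the class of a fiber, and
\[
L=C+nF .
\]
From $C^2=-2$, $C\cdot F=1$ and $F^2=0$ we get $L^2=2n-2$, $L\cdot F=1$ and
$L\cdot C=n-2>0$. Any irreducible curve $D$ other than $C$ and the fibers has
$D\cdot C\ge0$ and $D\cdot F>0$. Hence $L$ is primitive and, by Nakai's
criterion, ample.

The classes $L$ and $F$ are linearly independent, and the intersection form
on $H^{1,1}(S)$ is nondegenerate. We can therefore choose $\kappa$ so that
$\lambda=\lambda_\kappa$ satisfies
\begin{equation}\label{E:LAMBDA}
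\lambda(L)=0,\qquad\lambda(F)=1,\qquad\text{and so}\qquad\lambda(C)=-n .
\end{equation}
Take a disk $\Delta\subset\Def(S,L)$ with tangent vector $\kappa$ at the
origin. It carries a family of pairs $(X_t,L_t)\in\CK_n$.

\subsection{The tree}

Choose two nodal fibers $F_1$ and $F_2$. Identify the normalization of each
with $\PP^1$, with coordinate $z$, so that $0$ and $\infty$ lie over the node
and $1$ lies over the point on $C$. Take
\begin{itemize}
\item $d$ copies $A_1,\dots,A_d$ of the normalization of $F_1$,
\item $m$ copies $B_1,\dots,B_m$ of the normalization of $F_2$,
\item $d$ copies $C_1,\dots,C_d$ of $C$.
\end{itemize}
Glue $\infty\in A_i$ to $0\in A_{i+1}$ for $i<d$, and $\infty\in B_j$ to
$0\in B_{j+1}$ for $j<m$. Glue each $C_i$ to $A_i$ at the points over
$C\cap F_1$. Finally, glue $C_d$ to $B_m$ at the points over $C\cap F_2$. The
result is a tree $T$ with dual graph
\[
\setlength{\arraycolsep}{3pt}
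\begin{array}{ccccccccccc}
A_1&-\cdots-&A_{d-1}&-&A_d\\
|&&|&&|\\
C_1&&C_{d-1}&&C_d&-&B_m&-&B_{m-1}&-\cdots-&B_1
\end{array}
\]
The natural map $f:T\to S$ immerses each component, and it sends the two
branches at each node to transverse branches in $S$. So it is an immersion,
and
\[
f_*T=dC+dF_1+mF_2\in|dL| .
\]
By Lemma \ref{L:DEF}, it extends to a family of immersions $f_t:T_t\to X_t$
over $\Delta$. We are now in the situation of \S\ref{S:RES}.

\subsection{Proof of the existence theorem}

Throughout, $t\neq0$ is small.

\medskip\noindent{\it Step 1. The image of $f_t$ is an irreducible rational
curve in $|dL_t|$.}
For each node of $T$, the table gives the class of one of the two subtrees it
cuts off, and the value of $\lambda$ on this class by \eqref{E:LAMBDA}. The
other subtree has the opposite value, since $\lambda(dL)=0$.
\[
\begin{array}{l|c|c}
\text{node}&\text{class}&\lambda\\ \hline
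A_i\cap A_{i+1}\quad(i<d)&i(C+F)&i(1-n)\\
B_j\cap B_{j+1}\quad(j<m)&jF&j\\
B_m\cap C_d&mF&m\\
C_i\cap A_i\quad(i<d)&C&-n\\
C_d\cap A_d&C+mF&(d-1)(n-1)-1
\end{array}
\]
As $n\ge3$, none of these values is zero. By Lemma \ref{L:RES}(1) every node
is smoothed, so $T_t\cong\PP^1$.

Let $\Gamma_t$ be the image of $f_t$. The induced map from $\PP^1$ to the
normalization of $\Gamma_t$ is unramified, hence an isomorphism by Hurwitz's
formula. Thus $\Gamma_t$ is a reduced irreducible rational curve in $|dL_t|$,
and all of its local branches are smooth.

\medskip\noindent{\it Step 2. There are $dm+1$ pairs of points of $T$ which
deform to crossings.}
The following pairs are already crossings of $f_0$.
\begin{enumerate}
\item[(a)] The points of $C_i$ and $B_j$ over $C\cap F_2$, for $i<d$ and
$j<m$.
\item[(b)] The free ends of each chain, namely
$\{0\in A_1,\ \infty\in A_d\}$ and $\{0\in B_1,\ \infty\in B_m\}$.
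\end{enumerate}

To find the others we treat both chains at once. Let $E_1,\dots,E_k$ be
either $A_1,\dots,A_d$, with $\alpha=1-n$, or $B_1,\dots,B_m$, with
$\alpha=1$. The first two rows of the table give
\[
r_{E_i}(0)=-(i-1)\alpha\ \ (i\le k),\qquad
r_{E_i}(\infty)=i\alpha\ \ (i<k),\qquad r_{E_k}(\infty)=0 .
\]
For $i<k$, apply Lemma \ref{L:RES}(2) to $E_i$ and $E_k$. The form $\varphi$
has residue $(k-i)\alpha$ at $0$ and residue $i\alpha$ at $\infty$. Its only
other possible pole is $1$, where the residue must then be $-k\alpha$. So
\[
\varphi=\alpha\left(\frac{k-i}{z}-\frac{k}{z-1}\right)dz
=-\alpha\,\frac{iz+k-i}{z(z-1)}\,dz .
\]
It has a simple zero at $z=1-k/i$, which is different from $0$, $1$ and
$\infty$. Hence the following pairs deform to crossings as well.
\begin{enumerate}
\item[(c)] The points $z=1-k/i$ of $E_i$ and $E_k$, for each of the two
chains and each $i<k$.
\end{enumerate}
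The number of pairs in (a), (b) and (c) is
\[
(d-1)(m-1)+2+(d-1)+(m-1)=dm+1 .
\]
They are distinct, so they give $dm+1$ distinct crossings of $f_t$.

\medskip\noindent{\it Step 3. The curve $\Gamma_t$ is nodal.}
The $\delta$-invariant of a plane curve singularity with smooth branches is
the sum of the intersection numbers of its pairs of branches. Since
$\Gamma_t$ is rational of arithmetic genus $dm+1$, we get
\[
\sum_{\{a,b\}}I(a,b)=dm+1 .
\]
Here the sum runs over all pairs of distinct points of $T_t$ with
$f_t(a)=f_t(b)$, and $I(a,b)\ge1$ is the intersection number of the two
branches. The crossings of Step 2 already contribute $dm+1$. So they are the
only such pairs, and any two branches of $\Gamma_t$ through a point are
transverse.

It remains to exclude three branches through one point. Regard the pairs (a),
(b), (c) as the edges of a graph whose vertices are points of $T$. If three
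points of $T_t$ had the same image for a sequence $t\to0$, then any two of
them would form one of our crossings. Along a subsequence, their limits would
form a triangle in the graph. But the edges (a) form a bipartite graph, and
an edge (b) or (c) shares no vertex with any other edge. So there is no
triangle, and $\Gamma_t$ is nodal.

\medskip\noindent{\it Step 4. Passage to the general surface.}
Let $U\subset\CK_n$ be the set of polarized surfaces on which the $d$-th
multiple of the polarization contains an irreducible nodal rational curve.
In any algebraic family of polarized K3 surfaces, such curves form a
constructible subset of the relative linear system. So $U$ is constructible,
by Chevalley's theorem.

Fix $t$ and apply Lemma \ref{L:DEF} to $f_t:\PP^1\to X_t$. A small
deformation of an immersion of $\PP^1$ with nodal image again has nodal
image. Hence $U$ contains an analytic neighborhood of $(X_t,L_t)$. Since
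$\CK_n$ is irreducible, $U$ contains a dense Zariski open set. Theorem
\ref{T:MAIN} is proved. \qed

\medskip

The statement for arbitrary geometric genus \cite[Theorem 3.1]{C1} follows by
the classical argument for smoothing nodes independently \cite{T}.

\begin{cor}
Let $n\ge3$, $d\ge1$ and $0\le\delta\le d^2(n-1)+1$. For general
$(S,L)\in\CK_n$, the irreducible nodal curves with $\delta$ nodes form a
nonempty smooth locus of codimension $\delta$ in $|dL|$.
\end{cor}

\begin{proof}
Let $\Gamma\in|dL|$ be an irreducible nodal curve with $e$ nodes. The tangent
space of $|dL|$ at $\Gamma$ is $H^0(\omega_\Gamma)$. The sections vanishing
at all nodes are the holomorphic forms on the normalization, and these form a
subspace of codimension $e$. So the map from a neighborhood of $\Gamma$ in
$|dL|$ to the product $\mathbb{C}^e$ of the versal deformation spaces of the
nodes is a submersion. For $e=\delta$ this gives smoothness and the
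codimension. For nonemptiness, take the curve of Theorem \ref{T:MAIN} and
smooth all but $\delta$ of its nodes.
\end{proof}

\end{document}
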